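\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathsf T}
\newcommand{\TA}{\mathsf A}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fC}{\mathfrak C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ep}{\epsilon}

\title[Integrals of stable envelopes]
{Integrals of stable envelopes and non-equivariant limits on bow varieties}
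\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equivariant integrals of stable envelopes on a symplectic variety with finitely many torus fixed points. We show that all these integrals are regular at a point $\sigma$ of the Lie algebra of the torus if and only if the $\sigma$-fixed part of the attracting set is compact. For bow varieties of type $A$ we find all the poles of the integrals, in every chamber. In the standard chamber we express each integral as a sum over paths in a set of zero-one matrices.

These results decide, for every brane diagram and every chamber, whether the integrals have non-equivariant limits, and they settle two conjectures of Crawford, Kartik, and Lance. The limits exist on all quiver varieties of type $A$. For a separated brane diagram and the standard chamber, they exist exactly when the diagram is Hanany--Witten equivalent to that of a quiver variety. For arbitrary diagrams both implications of this equivalence fail, and we give the correct criterion.
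\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Stable envelopes were introduced by Maulik and Okounkov in \cite{MO}. Let a torus $\TT=\TA\times\C^\times$ act on a symplectic variety $X$, so that $\TA$ preserves the symplectic form and has finitely many fixed points, while $\C^\times$ scales the form. Once a chamber is chosen, every fixed point $p$ gives a class $\Stab(p)\in H^*_\TT(X)$. The variety is usually not compact, and the integral of this class is defined by localization:
\begin{equation}\label{J}
J_p=\int_X\Stab(p)=\sum_{q\in X^\TT}\frac{\Stab(p)|_q}{e(T_qX)} .
\end{equation}
It is a rational function of the equivariant parameters $u=(u_1,\dots,u_n)$ of $\TA$ and the parameter $\hbar$ of $\C^\times$. Its limit as $u\to0$, with $\hbar\ne0$ fixed, is called the \emph{non-equivariant limit}. The individual terms of \eqref{J} usually have no such limit.

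In \cite{CKL}, Crawford, Kartik, and Lance compute the non-equivariant limits for cotangent bundles of Grassmannians. They obtain a family of integers that extends the binomial coefficients. They also observe that on Cherkis bow varieties the limits need not exist, and they ask for a conceptual reason. On the basis of computer experiments they make the following two conjectures.

\begin{enumerate}
\item[(I)] On a Nakajima quiver variety of type $A$, every $J_p$ has a non-equivariant limit, \cite[Conjecture 5.1]{CKL}.
\item[(II)] A bow variety is Hanany--Witten equivalent to a quiver variety if and only if every $J_p$ has a non-equivariant limit, \cite[Conjecture 5.2]{CKL}.
\end{enumerate}

In this paper we locate the singularities of the functions $J_p$. Let $X^+\subset X$ be the union of the attracting cells, and let $\sigma$ be a point of the Lie algebra of $\TT$. We prove that all $J_p$ are regular at $\sigma$ if and only if $X^+\cap X^\sigma$ is compact, see Theorem \ref{thm criterion}. Conjecture (I) needs only the easy direction, that compactness implies regularity. The converse says that a pole produced by a noncompact fixed locus cannot cancel in all the sums \eqref{J} at once.

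For bow varieties we make the criterion explicit and find the least common denominator of the $J_p$, see Theorem \ref{thm poles}. We use the torus action of Rim\'anyi and Shou \cite{RS}. A Hanany--Witten transition shifts one of the $u_j$ by $\hbar$, so the limit $u\to0$ depends on the brane diagram and not only on its equivalence class. Theorem \ref{thm main} decides the existence of the limits for all diagrams and all chambers. In the standard chamber $u_1<\dots<u_n$ it has two consequences. Conjecture (II) is true if every equivalence class is represented by its separated diagram, or by its co-separated diagram. If arbitrary diagrams are allowed, then both of its implications are false.

We also compute the integrals. The fixed points of a bow variety are labeled by zero-one matrices with given row and column sums. Starting from such a matrix $p$, move the entries $1$ to the left, one place at a time, until no move is possible. Let $\beta_i\in\Z^n$ be the change of the vector of column sums after $i$ moves. In the standard chamber we obtain
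\begin{equation}\label{intro formula}
J_p=\sum_{\text{paths}}\ \prod_{i=1}^{d}
\frac1{\hbar\bigl(\frac12(\beta_i,\beta_i)+(\beta_i,\delta)\bigr)-(\beta_i,u)},
\qquad d=\tfrac12\dim X,
\end{equation}
where $\delta_j$ is the drop of the multiplicity at the $j$-th D5 brane. Quiver varieties have $\delta=0$, so their limits are explicit positive rational multiples of $\hbar^{-d}$.

Several ideas in the proofs come from earlier work. The triviality of a fixed locus in the affine quotient is Nakajima's genericity condition for standard modules of quantum affine algebras \cite{N}. Our coordinates on bow varieties are a version of the normal forms in \cite{NT,T} and of the slices of Mirkovi\'c and Vybornov \cite{MV}. The description of a stable envelope as a limit of attracting cells is due to Maulik and Okounkov \cite[Section 3.7]{MO}. Baumann, Kamnitzer, and Knutson \cite{BKK} compute equivariant multiplicities of Mirkovi\'c--Vilonen cycles by iterating a Chevalley formula, and obtain sums of the shape \eqref{intro formula} with $\hbar=0$. We apply their method to a one-parameter family and keep the loop rotation. Stable envelopes on slices of the affine Grassmannian are studied in \cite{D}. For cotangent bundles of Grassmannians, a formula for $J_p$ as a weighted sum over paths was proposed by Varchenko and is stated as a conjecture in \cite{CKL}. We do not compare it with \eqref{intro formula}, and we do not treat the Pascal-type recursions conjectured there.

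Section \ref{sec prelim} fixes the setting. In Section \ref{sec regular} we prove the compactness criterion and Conjecture (I). Section \ref{sec bow} contains the facts on bow varieties that we need. The poles are found in Section \ref{sec poles}, and the sum over paths is derived in Section \ref{sec paths}. Section \ref{sec limits} gives the main results on non-equivariant limits, Theorem \ref{thm main} and Corollary \ref{cor II}.

\section{Geometric preliminaries}\label{sec prelim}

\subsection{Varieties with a torus action}\label{sec setting}

Let $\TT=\TA\times\C^\times$ be a torus with Lie algebra $\ft$. Cohomology has complex coefficients, so $H^*_\TT(\mathrm{pt})=\C[\ft]=\C[u_1,\dots,u_n,\hbar]$. Let $X$ be a smooth quasi-projective $\TT$-variety of pure dimension $2d$, with a symplectic form that is preserved by $\TA$ and scaled by $\C^\times$. We make two assumptions.
\begin{itemize}
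\item The set $X^\TA$ is finite and nonempty. In particular $X^\TA=X^\TT$.
\item There is a proper equivariant map $\pi:X\to V$ to a finite-dimensional representation of $\TT$ with $V^\TT=0$.
\end{itemize}
Then $\pi(p)=0$ for every fixed point $p$.

\subsection{Attracting cells}

Fix a chamber $\fC$ and a generic cocharacter $\xi\in\fC$ of $\TA$. At a fixed point we have $T_pX=N_p^+\oplus N_p^-$, where the two summands contain the weights that are positive and negative on $\xi$. Both have dimension $d$. Define $V^+,V^-\subset V$ in the same way. The attracting cell
\[
\Attr(p)=\{x\in X\mid \lim_{\tau\to0}\xi(\tau)x=p\}
\]
is a locally closed subvariety isomorphic to $N_p^+$. Since $\pi$ is proper, we have
\[
X^+:=\bigcup_p\Attr(p)=\pi^{-1}(V^+).
\]
The relation $q\in\overline{\Attr(p)}$ generates a partial order $q\le p$ on the fixed points.

\subsection{Stable envelopes}

The stable envelopes $\Stab(p)\in H_\TT^{2d}(X)$ of \cite[Chapter 3]{MO} have the following properties.
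\begin{enumerate}
\item[(a)] $\Stab(p)$ is supported on $X^+$, and $\Stab(p)|_q=0$ unless $q\le p$.
\item[(b)] $\Stab(p)|_p=e(N_p^-)$.
\item[(c)] $\Stab(p)|_q$ is divisible by $\hbar$ if $q\ne p$.
\end{enumerate}
For their existence on bow varieties see \cite{SW,BR}. A choice of polarization multiplies $\Stab(p)$ by a sign, which does not affect the existence of limits.

The integral $J_p$ is defined by \eqref{J}. It is homogeneous of degree $-d$ and has rational coefficients. We will use the standard fact that integrals defined by localization commute with proper push-forward.

\section{Regularity of the integrals}\label{sec regular}

\subsection{Contribution of a fixed component}

Let $\sigma\in\ft$, and let $\TT_\sigma$ be the smallest subtorus whose Lie algebra contains $\sigma$. We write $X^\sigma$ and $V^\sigma$ for its fixed loci. A connected component $Y$ of $X^\sigma$ is smooth, irreducible, closed, and $\TT$-invariant. Set
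\[
J_{p,Y}=\sum_{q\in Y^\TT}\frac{\Stab(p)|_q}{e(T_qX)},
\qquad\text{so that}\qquad J_p=\sum_YJ_{p,Y}.
\]
We call $Y$ \emph{bounded} if $\pi(Y)\cap V^+\subset\{0\}$.

\begin{lemma}\label{lem bounded}
If $Y$ is bounded, then $J_{p,Y}$ is regular at $\sigma$ for every $p$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $\ft$ at $\sigma$, and choose a splitting $\TT=\TT_\sigma\times\TT'$. The algebra $H^*_\TT(Y)\otimes_{\C[\ft]}R$ is a finite $R$-module. Its reduction modulo the maximal ideal of $R$ is
\[
H^*_{\TT'}(Y)\big/H^{>0}_{\TT'}(\mathrm{pt})\,H^*_{\TT'}(Y),
\]
a finite-dimensional graded algebra with $\C$ in degree zero. Let $N_Y$ be the normal bundle of $Y$. The degree zero part of the image of $e(N_Y)$ in this algebra is the product of the values at $\sigma$ of the normal weights, and these values are nonzero. So the image is invertible. By Nakayama's lemma, $e(N_Y)$ is invertible in $H^*_\TT(Y)\otimes R$.

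The class $\Stab(p)|_Y$ is supported on $Y\cap X^+$, a closed subset of the compact set $\pi^{-1}(0)$. Hence it lifts to an equivariant class $\alpha$ with compact support. We get $\int_Y\alpha/e(N_Y)\in R$, and this integral equals $J_{p,Y}$ by the localization theorem.
\end{proof}

\begin{lemma}\label{lem unbounded}
If $Y$ is not bounded, then $Y^\TT$ is nonempty, and $e(N_p^+)$ vanishes at $\sigma$ for every $p\in Y^\TT$.
\end{lemma}

\begin{proof}
The set $Y$ meets $X^+$ and is closed and invariant, so it contains a fixed point. Let $p\in Y^\TT$, and suppose that no weight of $N_p^+$ vanishes at $\sigma$. Then $T_pY\subset N_p^-$. Hence all points $x$ in a neighborhood of $p$ in $Y$ satisfy $\lim_{\tau\to\infty}\xi(\tau)x=p$, and $\pi$ sends them to $V^-$. Since $Y$ is irreducible, $\pi(Y)\subset V^-$. Thus $Y$ is bounded, a contradiction.
\end{proof}

\subsection{The compactness criterion}

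\begin{theorem}\label{thm criterion}
For $\sigma\in\ft$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] All the functions $J_p$ are regular at $\sigma$.
\item[(ii)] $\pi(X)\cap V^+\cap V^\sigma=\{0\}$.
\item[(iii)] $X^+\cap X^\sigma$ is compact.
\end{enumerate}
If they fail, then there is a fixed point $p$ such that $e(N_p^+)$ vanishes at $\sigma$ and $J_p-1/e(N_p^+)$ is regular at $\sigma$.
\end{theorem}

\begin{proof}
Assume (ii). Then $X^+\cap X^\sigma$ is a closed subset of $\pi^{-1}(0)$, which gives (iii). Also every component of $X^\sigma$ is bounded, so Lemma \ref{lem bounded} gives (i).

Now let $v\ne0$ lie in the intersection in (ii). The torus $\TT_\sigma$ acts on the complete variety $\pi^{-1}(v)$ and therefore fixes a point $x$ of it. The $\xi$-orbit of $x$ lies in $X^+\cap X^\sigma$ and has unbounded image in $V$, so (iii) fails. The component of $X^\sigma$ containing $x$ is not bounded.

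Let $\Sigma$ be the set of fixed points that lie in components which are not bounded. It is nonempty by Lemma \ref{lem unbounded}. Choose $p\in\Sigma$ minimal with respect to $\le$. By (a), the class $\Stab(p)$ vanishes at all other points of $\Sigma$. By (b),
\[
J_p=\frac1{e(N_p^+)}+\sum_{Y\ \text{bounded}}J_{p,Y}.
\]
The sum is regular at $\sigma$ by Lemma \ref{lem bounded}, and $e(N_p^+)$ vanishes at $\sigma$ by Lemma \ref{lem unbounded}. So (i) fails.
\end{proof}

The last statement of the theorem shows that some $|J_p|$ tends to infinity at $\sigma$ when (i) fails. Hence \emph{all $J_p$ have non-equivariant limits if and only if they are all regular at the point $u=0$, $\hbar=1$}.

\subsection{Quiver varieties}

Consider a quiver of type $A$ with any orientation, and the space of its framed representations
\[
\mathrm{Rep}=\bigoplus_{i\to j}\Hom(\C^{v_i},\C^{v_j})\oplus\bigoplus_i\Hom(\C^{w_i},\C^{v_i}).
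\]
Let $X$ be the Nakajima variety obtained from $T^*\mathrm{Rep}$ with a generic stability condition. The torus $\TA$ is the maximal torus of $\prod_iGL_{w_i}$, and $\C^\times$ scales the cotangent fibers. The set $X^\TA$ is finite.

\begin{corollary}[Conjecture (I)]\label{cor I}
For every chamber and every fixed point $p$, the limit $\lim_{u\to0}\hbar^dJ_p$ exists and is a rational number.
\end{corollary}

\begin{proof}
The variety $X$ is projective over the affine quotient. By \cite[Theorem 1.3]{L}, the functions on the affine quotient are generated by the traces along cycles of the doubled quiver and by the matrix entries along paths from a framing vertex to a framing vertex. These generators define a proper equivariant map $\pi:X\to V$. Each such cycle or path contains a cotangent arrow, so $\C^\times$ has only positive weights on $V$. Hence $V^\sigma=0$ for $\sigma=(0,1)$, and Theorem \ref{thm criterion} applies.
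\end{proof}

\section{Bow varieties}\label{sec bow}

\subsection{Brane diagrams}

We use the description of Cherkis bow varieties \cite{C} given in \cite{NT,RS}. A brane diagram $\DD$ is a row of $m$ NS5 branes, drawn as $/$, and $n$ D5 branes, drawn as $\backslash$. The branes of each kind are numbered from left to right. Every segment between two branes carries a vector space, whose dimension is written in the diagram, and an endomorphism $B$ of that space. The two outer spaces are zero. For a given brane, the superscripts $-$ and $+$ refer to the segments on its left and on its right.

An NS5 brane carries maps $C:W^+\to W^-$ and $D:W^-\to W^+$ such that $B^-=-CD$ and $B^+=-DC$. A D5 brane carries a map $A:W^+\to W^-$, a vector $a\in W^-$, and a covector $b\in(W^+)^*$ such that
\begin{equation}\label{triangle}
B^-A-AB^++ab=0 .
\end{equation}
There are three open conditions.
\begin{enumerate}
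\item[(S1)] For each D5 brane, $\ker A\cap\ker b$ contains no nonzero $B^+$-invariant subspace.
\item[(S2)] For each D5 brane, no proper $B^-$-invariant subspace contains $\operatorname{im}A$ and $a$.
\item[(S3)] There is no nonzero collection of subspaces, one for each segment, that is preserved by all $A,B,C,D$, is killed by all $b$, and on which every $A$ is an isomorphism.
\end{enumerate}
The bow variety $X(\DD)$ is the quotient of the set of such data by the changes of bases. It is smooth and symplectic. An element $(t_1,\dots,t_n,h)\in\TT$ multiplies all $B$ and $C$ by $h$. It multiplies the vector $a_j$ of the $j$-th D5 brane by $t_j^{-1}$, and the covector $b_j$ by $ht_j$. A chamber is an ordering of $u_1,\dots,u_n$. The \emph{standard chamber} is $u_1<\dots<u_n$.

For the $j$-th D5 brane put
\[
\delta_j=\dim W^--\dim W^+,\qquad
\kappa_j=\#\{\text{NS5 branes to its right}\},\qquad c_j=\delta_j+\kappa_j .
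\]
Note that $\kappa_1\ge\dots\ge\kappa_n$. For the $i$-th NS5 brane put
\[
r_i=\dim W^+-\dim W^-+\#\{\text{D5 branes to its left}\}.
\]
The numbers $r_i$ and $c_j$ are the \emph{charges}.

\begin{definition}
Let $\PP$ be the set of $m\times n$ matrices with entries $0,1$ and row sums $r_1,\dots,r_m$. For $p\in\PP$ let $c(p)\in\Z^n$ be the vector of column sums. A vector $\nu\in\Z^n$ is \emph{admissible} if $\nu=c(p)$ for some $p\in\PP$.
\end{definition}

The fixed points of $X(\DD)$ correspond to the matrices $p\in\PP$ with $c(p)=c$, see \cite{RS}. We always assume that there is a fixed point, that is, that $c$ is admissible. We write $\ep_1,\dots,\ep_n$ for the standard basis of $\Z^n$ and $(\,,)$ for the standard scalar product.

\subsection{Hanany--Witten transitions}\label{sec HW}

A Hanany--Witten transition replaces a part $d_1\backslash d_2/d_3$ of a diagram by $d_1/d_2'\backslash d_3$, or conversely, where $d_2+d_2'=d_1+d_3+1$. It preserves the charges and induces an isomorphism of bow varieties, see \cite[Section 7]{NT} and \cite[Section 3]{RS}.

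In the direction written above, the new middle space is the cokernel of $(A,D,b):\C^{d_2}\to\C^{d_1}\oplus\C^{d_3}\oplus\C$. The new vector $a$ comes from the last summand, which has weight $u_j+\hbar$. Accordingly, the isomorphism is equivariant if the parameter of the D5 brane in the new diagram is $u_j+\hbar$.

A diagram is \emph{separated} if all $\kappa_j=0$, and \emph{co-separated} if all $\kappa_j=m$. Every equivalence class contains exactly one diagram of each of these two kinds. The integrals for $\DD$ are obtained from those for the equivalent separated diagram by the substitution
\begin{equation}\label{shift}
u_j\mapsto u_j+\kappa_j\hbar,\qquad j=1,\dots,n.
\end{equation}

The diagrams with $\delta=0$ give the Nakajima quiver varieties of type $A$, see \cite{NT}. The condition $\delta=0$ means $c=\kappa$. Therefore \emph{a bow variety is Hanany--Witten equivalent to a quiver variety if and only if $c_1\ge\dots\ge c_n$}.

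\subsection{Coordinates}\label{sec coord}

From here to the end of Section \ref{sec paths} the diagram is separated, and $X=X_c$ is its bow variety. Put $N=\sum_jc_j=\sum_ir_i$. Let $S=S_c$ be the representation of $\TT$ with the following coordinates:
\begin{equation}\label{weights}
\begin{aligned}
&x_{jl}^k\quad(j\le l,\ 0\le k<c_l)&&\text{of weight}\quad u_l-u_j+(c_j-k)\hbar,\\
&y_{jl}^k\quad(j<l,\ 0\le k<c_l)&&\text{of weight}\quad u_j-u_l+(k+1)\hbar .
\end{aligned}
\end{equation}
Here the weight of a coordinate means the weight of its coordinate axis. None of the weights is zero.

Let $W$ be the space with basis $v_{j,k}$, where $1\le j\le n$ and $0\le k<c_j$, and give $v_{j,k}$ the weight $u_j-k\hbar$. Let $W_j$ be the span of the $v_{l,k}$ with $l>j$. For $s\in S$ put
\[
v_{j,c_j}=\sum_{l,k}x_{jl}^kv_{l,k},\qquad a_j=v_{j,0},\qquad b_j(v_{l,k})=y_{jl}^k\quad(l>j).
\]
Define $B_j\in\End W_j$ by descending induction, starting from $B_n=0$:
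\begin{equation}\label{B}
B_{j-1}|_{W_j}=B_j-a_jb_j,\qquad B_{j-1}v_{j,k}=v_{j,k+1}\quad(0\le k<c_j).
\end{equation}
Set $B(s)=B_0$. Let $\Fl$ be the variety of flags $0=F_0\subset F_1\subset\dots\subset F_m=W$ with $\dim F_i/F_{i-1}=r_i$.

\begin{proposition}\label{prop model}
There is a $\TT$-equivariant isomorphism
\[
X\cong\{(s,F)\in S\times\Fl\mid B(s)F_i\subset F_{i-1}\ \text{for all}\ i\}.
\]
In particular, the projection $\pi:X\to S$ is proper.
\end{proposition}

\begin{proof}
First we recall why each $A$ has full rank, cf.\ \cite{T}. If $Av=0$ and $\phi A=0$, then \eqref{triangle} gives $\phi(a)b(v)=0$. So either $b$ vanishes on $\ker A$, or $a\in\operatorname{im}A$. In the first case $\ker A$ is $B^+$-invariant, hence zero by (S1). In the second case $\operatorname{im}A$ is $B^-$-invariant, hence equal to $W^-$ by (S2).

Since $c_j\ge0$, all the maps $A$ are injective, and (S1) holds automatically. Denote the spaces next to the D5 branes by $W_0\supset\dots\supset W_n=0$. Then \eqref{triangle} is the first equation of \eqref{B}. The subspaces
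\[
L_k=W_j+\langle a_j,B_{j-1}a_j,\dots,B_{j-1}^{k-1}a_j\rangle,\qquad k\ge0,
\]
satisfy $B_{j-1}L_k\subset L_{k+1}$. If $L_{k+1}=L_k$, then $L_k$ is invariant and contains $a_j$. Hence (S2) says that the vectors $B_{j-1}^ka_j$, $0\le k<c_j$, form a basis of a complement to $W_j$ in $W_{j-1}$. A unique change of bases takes these vectors to the $v_{j,k}$. What remains of the D5 data are the vectors $B_{j-1}^{c_j}a_j\in W_{j-1}$ and the covectors $b_j$, and they are arbitrary. This gives the space $S$ with the weights \eqref{weights}.

Since $W_n=0$, a collection of subspaces as in (S3) is zero in all the $W_j$. So (S3) concerns only the NS5 data, and it says that all the maps $D$ are injective. Their images form a flag $F$ in $W$. By the NS5 equations, the maps $C$ are the restrictions of $-B(s)$, and they send $F_i$ to $F_{i-1}$.
\end{proof}

\begin{remark}
With the opposite stability condition the maps $C$ are surjective. The proposition then holds with the order of $r_1,\dots,r_m$ reversed. Nothing below depends on this order.
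\end{remark}

\subsection{Deformation and fixed points}\label{sec deform}

Fix distinct numbers $\zeta_1,\dots,\zeta_m$ and put
\[
\XX=\{(s,F,t)\in S\times\Fl\times\C\mid (B(s)-t\zeta_i)F_i\subset F_{i-1}\ \text{for all}\ i\}.
\]
We give $t$ the weight $\hbar$ and denote the fibers by $\XX_t$, so that $\XX_0=X$. Before the quotient by $GL(W)$ is taken, the D5 data form the symplectic manifold $GL(W)\times S$, with moment map $(g,s)\mapsto gB(s)g^{-1}$ up to sign, see \cite{NT}. The action is free, so the moment map is a submersion. Hence $\XX\to\C$ is smooth. Its fibers have dimension
\[
\dim S+2\dim\Fl-N^2=\sum_j(2j-1)c_j-\sum_ir_i^2=2d(c),
\]
where
\[
d(\nu)=\sum_jj\,\nu_j-\sum_i\binom{r_i+1}2 .
\]

A point $s\in S$ is fixed by $\TA$ if only its coordinates $x_{jj}^k$ are nonzero. Let $z$ act on $W$ by $B(s)$. Then $W$ is a direct sum of cyclic $\C[z]$-modules $P_1,\dots,P_n$, which are the weight spaces of $\TA$. If $(s,F,t)$ is fixed by $\TA$, then $F$ is compatible with this decomposition. A subquotient of a cyclic module on which $z$ acts by a scalar has dimension at most one. So the numbers
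\[
p_{ij}=\dim\,(F_i\cap P_j)/(F_{i-1}\cap P_j)
\]
form a matrix $p\in\PP$ with $c(p)=c$, and $P_j$ has the characteristic polynomial
\begin{equation}\label{charpoly}
\prod_i(z-t\zeta_i)^{p_{ij}}.
\end{equation}
Conversely, $p$ and $t$ determine both $s$ and $F$, because the submodules of a cyclic module correspond to the divisors of its characteristic polynomial. Thus $\XX^\TA$ is a disjoint union of sections $t\mapsto p[t]$, one for each matrix. We identify $p$ with $p[0]\in X$.

\begin{lemma}\label{lem admissible}
\begin{enumerate}
\item[(i)] Let $B\in\End W$ be nilpotent, with Jordan blocks of sizes $\nu_1,\dots,\nu_n\ge0$. A flag $F\in\Fl$ with $BF_i\subset F_{i-1}$ exists if and only if $\nu$ is admissible.
\item[(ii)] If the integer $k$ lies between $0$ and $c_j-c_l$, then $c+k(\ep_l-\ep_j)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such flags form a projective variety, on which the torus scaling the Jordan blocks acts. The variety is nonempty if and only if it has a fixed point. As above, the fixed points are the matrices in $\PP$ with column sums $\nu$.

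(ii) If column $j$ of a matrix has a larger sum than column $l$, then in some row we can move an entry $1$ from column $j$ to column $l$. Such moves and the exchange of the two columns produce all the stated vectors.
\end{proof}

\section{Poles of the integrals}\label{sec poles}

\subsection{Coordinate axes}

For $j\ne l$ set
\[
\mu_{jl}=\begin{cases}c_j-c_l&\text{if }j<l,\\ 0&\text{if }j>l.\end{cases}
\]
By \eqref{weights}, the weights of $S$ that are nontrivial on $\TA$ are
\[
\chi_{jl}^k=u_l-u_j+k\hbar,\qquad j\ne l,\qquad \mu_{jl}<k\le c_j .
\]
Each of them occurs once. The corresponding coordinate is $x_{jl}^{c_j-k}$ if $j<l$, and $y_{lj}^{k-1}$ if $j>l$.

\begin{lemma}\label{lem axis}
A nonzero point of the axis of weight $\chi_{jl}^k$ lies in $\pi(X)$ if and only if $c+k(\ep_l-\ep_j)$ is admissible.
\end{lemma}

\begin{proof}
Let $s$ be such a point, with nonzero coordinate $\tau$, and let $z$ act on $W$ by $B(s)$. If $j<l$, then \eqref{B} gives $z^{c_j}a_j=\tau z^{c_j-k}a_l$. If $j>l$, it gives $v_{j,i}=z^ia_j$ for $i<k$, and $v_{j,i}=z^ia_j+\tau z^{i-k}a_l$ for $k\le i\le c_j$, where $v_{j,c_j}=0$. In both cases $a_1,\dots,a_n$ generate $W$ and satisfy
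\[
z^{c_j}a_j=\pm\tau z^{c_j-k}a_l,\qquad z^{c_i}a_i=0\quad(i\ne j).
\]
These relations define a module of dimension $N$, so they are a presentation of $W$.

The block of the relation matrix with indices $j,l$ has determinant $z^{c_j+c_l}$. The greatest common divisor of its entries is $z^{\min(c_j,\,c_l,\,c_j-k)}$. If $k>\max(0,c_j-c_l)$, it follows that the Jordan blocks of $B(s)$ have sizes $c+k(\ep_l-\ep_j)$, and we apply Lemma \ref{lem admissible}(i). Otherwise the sizes are $c$, so $s\in\pi(X)$. In that case the inequality $k>\mu_{jl}$ shows that $k$ lies between $0$ and $c_j-c_l$. So $c+k(\ep_l-\ep_j)$ is admissible by Lemma \ref{lem admissible}(ii).
\end{proof}

\subsection{The common denominator}

\begin{theorem}\label{thm poles}
For a separated diagram and any chamber $\fC$, the least common denominator of the functions $J_p$ is
\[
\prod(u_l-u_j+k\hbar).
\]
The product runs over the triples $(j,l,k)$ such that $u_j<u_l$ on $\fC$, the integer $k$ is greater than $\mu_{jl}$, and $c+k(\ep_l-\ep_j)$ is admissible.
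\end{theorem}

\begin{proof}
The class $\pi_*\Stab(p)$ is supported on the subspace $S^+$. By the Thom isomorphism it is a polynomial multiple of $[S^+]$. Hence $e(S^+)J_p$ is a polynomial. The weights of $S^+$ are the $\chi_{jl}^k$ with $u_j<u_l$ on $\fC$, and no two of them are proportional.

Let $\chi$ be one of these weights, and let $\sigma$ be a generic point of the hyperplane $\chi=0$. Then $S^+\cap S^\sigma$ is the axis of weight $\chi$. By Theorem \ref{thm criterion}, some $J_p$ has a pole along the hyperplane if and only if a nonzero point of this axis lies in $\pi(X)$. Now apply Lemma \ref{lem axis}. The bound $k\le c_j$ can be omitted, since it follows from admissibility.
\end{proof}

\section{Sums over paths}\label{sec paths}

\subsection{The formula}

In this section the chamber is standard. For $p,p'\in\PP$ we write $p\to p'$ if $p'$ is obtained from $p$ by replacing two adjacent entries $0\,1$ of a row by $1\,0$. Such a step lowers $d(c(p))$ by one. The only matrix that admits no step is the matrix $p_*$ with left-justified rows, and $d(c(p_*))=0$. A \emph{path from $p$} is a sequence
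\[
p=p_0\to p_1\to\dots\to p_d=p_*,\qquad d=d(c(p)).
\]
For $p\in\PP$ with $c(p)=\nu$ put
\[
E(p)=\sum_j\nu_ju_j-\hbar\sum_j\binom{\nu_j}2 .
\]

\begin{theorem}\label{thm paths}
For a separated diagram, the standard chamber, and a fixed point $p$, we have
\[
J_p=\sum_{\text{\rm paths from }p}\ \prod_{i=1}^d\frac1{E(p)-E(p_i)} .
\]
\end{theorem}

\begin{example}
For $r=(1,n-1)$ and $c=(1,\dots,1)$ we have $X=T^*\mathbb P^{n-1}$. Let the first row of $p$ have its entry $1$ in column $i$. Along a path this entry moves to the left, and the entry $0$ of the second row moves to the right. When they are in columns $j$ and $l$, the denominator is $u_l-u_j+\hbar$. There are $\binom{n-1}{i-1}$ paths, so the non-equivariant limit is $\binom{n-1}{i-1}\hbar^{1-n}$. These are the binomial coefficients found in \cite{CKL}.
\end{example}

The rest of the section proves Theorem \ref{thm paths}.

\subsection{Cycles in a Grassmannian}

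Let $M$ be the free $\C[z]$-module with generators $g_1,\dots,g_n$, where $z^kg_j$ has weight $u_j-k\hbar$. Let $G$ be the Grassmannian of $N$-dimensional quotients of the space $M_{\le m}$ of elements of degree at most $m$. Denote by $\eta\in H^2_\TT(G)$ the first Chern class of the tautological quotient bundle.

Let $\nu=c(p)$ be admissible, so that $\nu_j\le m$. The monomials $z^kg_j$ with $k<\nu_j$ define a Pl\"ucker coordinate $\Delta_\nu$, the affine chart $U_\nu=\{\Delta_\nu\ne0\}$, and its fixed point $o_\nu$. We have $\eta|_{o_\nu}=E(p)$. No other fixed point of $G$ gives this value. Indeed, among the sets of monomials that contain $\nu_j$ multiples of $g_j$ for each $j$, ours is the only one of minimal total degree.

For an $N$-dimensional quotient module $W$ of $M$, let $W_j$ be the submodule generated by the images of $g_{j+1},\dots,g_n$. We say that $W$ has \emph{type} $\nu$ if $\dim W_{j-1}/W_j=\nu_j$ for all $j$. Take $a_j$ to be the image of $g_j$, and take $b_j=0$. By Section \ref{sec coord}, this identifies the modules of type $\nu$ with the points of the subspace $S_\nu^0\subset S_\nu$ on which all $y_{jl}^k$ vanish. We obtain an equivariant map
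\[
\iota_\nu:S_\nu^0\to U_\nu .
\]
It is a closed embedding, because the $x_{jl}^k$ are among the coordinates of the chart.

Let $p\in\PP$. Its $i$-th row defines a Schubert cell. The cell consists of the $r_i$-dimensional quotients $R_i$ of $\langle g_1,\dots,g_n\rangle$ in which the image of $\langle g_j,\dots,g_n\rangle$ has dimension $p_{ij}+\dots+p_{in}$ for all $j$. Let $\Omega_p$ be the product of these $m$ cells. It is an affine space of dimension $d(c(p))$. The irreducible components of its boundary are the $\overline\Omega_{p'}$ with $p\to p'$.

For $t\ne0$ let $z$ act on $R_i$ by $t\zeta_i$. By Lagrange interpolation, the map $M_{\le m}\to R_1\oplus\dots\oplus R_m$ is surjective. This defines a closed embedding $\phi_t$ of the product of the $m$ Grassmannians into $G$. The eigenvalues $t\zeta_i$ are distinct, so each $W_j$ is the direct sum of its images in the $R_i$. Hence the modules in $\phi_t(\Omega_p)$ have type $c(p)$.

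Let $Y_p\subset G\times\C$ be the closure of $\bigcup_{t\ne0}\phi_t(\Omega_p)\times\{t\}$. It is $\TT$-invariant. We regard its class $[Y_p]$ as an element of $H^*_\TT(G\times\C)=H^*_\TT(G)$.

\begin{lemma}\label{lem chevalley}
For every $p\in\PP$ we have $(\eta-E(p))\,[Y_p]=\sum_{p\to p'}[Y_{p'}]$.
\end{lemma}

\begin{proof}
Put $\nu=c(p)$. The left-hand side is the class of the divisor of $\Delta_\nu$ on $Y_p$. Over $t\ne0$ we have $Y_p\cong\overline\Omega_p\times\C^\times$, and $\Delta_\nu$ is a section of $\bigotimes_i\det R_i$ with no zeros on $\Omega_p\times\C^\times$. Since $\Omega_p$ is an affine space, this section is the product of the extremal Pl\"ucker coordinates of the $m$ cells, up to an invertible function of $t$. By Pieri's formula its divisor is the reduced boundary. This gives the right-hand side.

It remains to show that $\Delta_\nu$ does not vanish on a whole component of the fiber of $Y_p$ over $t=0$. All these components have dimension $d(\nu)$. Consider the chains of submodules
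\[
K_0\subset\dots\subset K_m=M,\qquad \dim K_i/K_{i-1}=r_i,\qquad (z-t\zeta_i)K_i\subset K_{i-1}.
\]
They form a tower of Grassmann bundles over the $t$-line. The module $M/K_0$ is killed by a polynomial of degree $m$, so it defines a point of $G$. The resulting map from the tower to $G\times\C$ is proper, and therefore its image contains $Y_p$.

So a point of $Y_p$ over $t=0$ is a module $W$ that has a flag with $zF_i\subset F_{i-1}$ and $\dim F_i/F_{i-1}=r_i$. Let $\lambda$ be its type. Since $z$ is nilpotent, the coordinates $x_{jj}^k$ of $W$ vanish. Thus $(W,F)$ is a point of $X_\lambda^+$, and in particular $\lambda$ is admissible. The points of type $\lambda$ therefore form a set of dimension at most $\dim X^+_\lambda=d(\lambda)$.

The numbers $\dim W_j$ can only drop in a limit, and $\sum_{j\ge0}\dim W_j=\sum_jj\lambda_j$. Hence $d(\lambda)<d(\nu)$ unless $\lambda=\nu$. So a general point of each component has type $\nu$, and $\Delta_\nu$ does not vanish at it.
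\end{proof}

\begin{corollary}\label{cor mult}
For $p\in\PP$ and $o=o_{c(p)}$ we have
\[
\frac{[Y_p]|_o}{e(T_oG)}=\sum_{\text{\rm paths from }p}\ \prod_{i=1}^d\frac1{E(p)-E(p_i)} .
\]
\end{corollary}

\begin{proof}
For a new variable $w$, define $f_p(w)=\int_G[Y_p]/(w-\eta)$ by localization. The integral $\int_G[Y_p]$ equals $1$ for $p=p_*$, since $Y_{p_*}$ is a section over the $t$-line. For other $p$ it vanishes by degree. Lemma \ref{lem chevalley} gives
\[
(w-E(p))f_p(w)=\int_G[Y_p]+\sum_{p\to p'}f_{p'}(w).
\]
Hence $f_p(w)=\sum_{\text{paths}}\prod_{i=0}^d(w-E(p_i))^{-1}$. Now take the residue at $w=E(p)$. Among the fixed points of $G$ only $o$ contributes, and $E(p_i)\ne E(p)$ for $i>0$.
\end{proof}

\subsection{Stable envelopes as limits}

Let $p$ be a fixed point of $X$. For $t\ne0$ let $Z_{p,t}\subset\XX_t$ be the closed subset on which all $y_{jl}^k$ vanish and $B(s)$ has the characteristic polynomial \eqref{charpoly} on each $W_{j-1}/W_j$.

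On $\XX_t$ the operator $B(s)$ is diagonalizable, and $F_i$ is the sum of its eigenspaces for $t\zeta_1,\dots,t\zeta_i$. So $\iota_c$ identifies $Z_{p,t}$ with $\phi_t(\Omega_p)$. In particular, $Z_{p,t}$ is smooth of dimension $d$. Its only $\TA$-fixed point is $p[t]$, and its tangent weights there are positive on the standard chamber. Let $Z_p\subset\XX$ be the closure of $\bigcup_{t\ne0}Z_{p,t}$. It is $\TT$-invariant.

The next lemma is a case of the construction in \cite[Section 3.7]{MO}. We include the proof.

\begin{lemma}\label{lem limit}
We have $[Z_p]|_X=\Stab(p)$.
\end{lemma}

\begin{proof}
On $Z_p\cap X$ all $y_{jl}^k$ and all $x_{jj}^k$ vanish, so $Z_p\cap X\subset X^+$. Hence the difference $\gamma=[Z_p]|_X-\Stab(p)$ is a class of degree $2d$ supported on $X^+$. The set $X^+$ has pure dimension $d$, so $\gamma=\sum_qn_q[\overline{\Attr(q)}]$ for some numbers $n_q$.

Now set $\hbar=0$, that is, pass to $\TA$-equivariant cohomology. The restriction of $[Z_p]$ to $q[t]$ does not depend on $t$, and neither do the $\TA$-weights of $T_{q[t]}\XX_t$. Computing at $t\ne0$, we find that the restriction is $e(N_p^-)$ for $q=p$ and zero for $q\ne p$. By (b) and (c), every $\gamma|_q$ is divisible by $\hbar$.

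If $q$ is maximal among the points with $n_q\ne0$, then $\gamma|_q=n_qe(N_q^-)$. This is not divisible by $\hbar$. So all $n_q$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm paths}]
The map $Z_p\to U_c\times\C$, $(s,F,t)\mapsto(\iota_c(s),t)$, is equivariant and proper. It is birational onto $Y_p\cap(U_c\times\C)$. Therefore $\int_\XX[Z_p]=\int_{U_c\times\C}[Y_p]$. On both sides the $\TT$-fixed points lie over $t=0$, and the direction $t$ has weight $\hbar$. By Lemma \ref{lem limit}, the equality reads
\[
\frac{J_p}\hbar=\frac{[Y_p]|_{o_c}}{\hbar\,e(T_{o_c}G)} .
\]
It remains to apply Corollary \ref{cor mult}.
\end{proof}

\section{Non-equivariant limits}\label{sec limits}

\subsection{Existence of the limits}

We return to an arbitrary brane diagram $\DD$ whose bow variety has a fixed point. For $j<l$, the difference $\kappa_j-\kappa_l$ is the number of NS5 branes between the $j$-th and the $l$-th D5 brane.

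\begin{theorem}\label{thm main}
Let $\fC$ be any chamber. All the integrals $J_p$ on $X(\DD)$ have non-equivariant limits if and only if there is no pair $j<l$ such that
\[
u_j<u_l\ \text{on}\ \fC,\qquad \delta_j<\delta_l,\qquad
c+(\kappa_j-\kappa_l)(\ep_l-\ep_j)\ \text{is admissible}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm criterion} and \eqref{shift}, the limits exist if and only if the integrals for the separated diagram are regular at $u=\kappa$, $\hbar=1$. This means that no factor in Theorem \ref{thm poles} vanishes at that point. The factor $u_l-u_j+k\hbar$ vanishes there exactly when $k=\kappa_j-\kappa_l$. If $j>l$, this value of $k$ is at most $0=\mu_{jl}$, so the factor does not occur. If $j<l$, the condition $k>\mu_{jl}$ reads $\kappa_j-\kappa_l>c_j-c_l$, which is $\delta_j<\delta_l$.
\end{proof}

In particular, in the chamber $u_1>\dots>u_n$ the limits exist on every bow variety. In the standard chamber they detect quiver varieties.

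\begin{corollary}[Conjecture (II) for separated diagrams]\label{cor II}
Assume that no NS5 brane of $\DD$ lies between two D5 branes. This holds if $\DD$ is separated or co-separated. Then the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X(\DD)$ is Hanany--Witten equivalent to a quiver variety.
\item[(ii)] In the standard chamber, all $J_p$ have non-equivariant limits.
\item[(iii)] In every chamber, all $J_p$ have non-equivariant limits.
\end{enumerate}
\end{corollary}

\begin{proof}
All $\kappa_j$ are equal. So the third condition in Theorem \ref{thm main} always holds, and the second one becomes $c_j<c_l$. Thus (ii) and (iii) are both equivalent to $c_1\ge\dots\ge c_n$. By Section \ref{sec HW}, this is (i).
\end{proof}

\subsection{Values of the limits}

\begin{corollary}\label{cor values}
In the standard chamber, formula \eqref{intro formula} holds for every brane diagram, with $\beta_i=c(p_i)-c$. If $\delta_1\ge\dots\ge\delta_n$, then $\lim_{u\to0}\hbar^dJ_p$ is a positive rational number. For quiver varieties, that is, for $\delta=0$, we have
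\[
\lim_{u\to0}\hbar^dJ_p=\sum_{\text{\rm paths from }p}\ \prod_{i=1}^d\frac2{(\beta_i,\beta_i)} .
\]
\end{corollary}

\begin{proof}
We have $E(p)-E(p_i)=\hbar\bigl(\frac12(\beta_i,\beta_i)+(\beta_i,c)\bigr)-(\beta_i,u)$. The substitution \eqref{shift} replaces $c$ by $c-\kappa=\delta$ in this expression, so Theorem \ref{thm paths} gives \eqref{intro formula}. Each $\beta_i$ is a nonempty sum of vectors $\ep_j-\ep_{j+1}$. If $\delta$ is weakly decreasing, then $(\beta_i,\delta)\ge0$, and every denominator is a positive multiple of $\hbar$ at $u=0$.
\end{proof}

\begin{example}
For the cotangent bundle of the Grassmannian of planes in $\C^4$ we have $r=(2,2)$ and $c=(1,1,1,1)$. Label a fixed point by the positions of the entries $1$ in its first row. For the points $12$, $13$, $14$, $23$, $24$, $34$ the sums are $1$, $3$, $2$, $2$, $3$, $1$.
\end{example}

\subsection{Counterexamples for general diagrams}

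Without the assumption of Corollary \ref{cor II}, neither implication of Conjecture (II) holds. In both examples the chamber is standard, $d=1$, and $\beta_1=\ep_1-\ep_2$.

\begin{example}
The diagram $/1\backslash1/1\backslash$ has $r=c=(1,1)$ and $\delta=(0,1)$. It is Hanany--Witten equivalent to the diagram $/1\backslash1\backslash1/$ of the quiver variety $T^*\mathbb P^1$. Formula \eqref{intro formula} gives $J_p=1/(u_2-u_1)$ for both fixed points, so the limits do not exist.
\end{example}

\begin{example}
The diagram $\backslash1/1\backslash$ has $r=(1)$, $c=(0,1)$, and $\delta=(-1,1)$. Since $c_1<c_2$, it is not Hanany--Witten equivalent to the diagram of a quiver variety. Its only fixed point has $J_p=1/(u_2-u_1-\hbar)$, so the limit exists and equals $-1/\hbar$.
\end{example}

\end{document}
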